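\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\title{Polynomial zero-one laws for random feasibility problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an $M\times N$ standard Gaussian matrix. The $\ell^q$-margin of a feasible set $Q$ and a constraint set $E$ is the $\ell^q$ distance from $AQ$ to $E$. Altschuler showed that for fixed $q>2$ its variance is $O(1/\log M)$ when $E$ is permutation symmetric, and asked for polynomial rates.

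We prove the optimal polynomial rate, and need no symmetry to do so. If $Q$ is any subset of the unit sphere and $E$ is any subset of a fixed cube, the variance is $O(M^{2/q-1})$ for each $q\in[2,\infty)$. For $q=\infty$ it is $O(1/M)$ when the median margin is bounded, and at most $M^{\tau^2-1+o(1)}$ when the median is $\tau\sqrt{2\log M}$, $\tau<1$. All of these exponents are attained. The results extend to many unbounded constraint sets, including those of the binary and negative spherical perceptrons. Under Altschuler's hypotheses alone, we show that the worst-case variance has exact order $M^{2/q-1}+1/\log M$.
\end{abstract}

\maketitle

\section{Introduction}

Discrepancy minimization, the training of a perceptron and integer linear feasibility all ask whether a linear image of one set comes close to a second set. Altschuler \cite{Alt} proposed a common random model for such questions.

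\begin{definition}[Margin]
Let $Q\subset\R^N$ be compact and $E\subset\R^M$ be closed, both non-empty. Let $A\in\R^{M\times N}$ have independent standard normal entries. The \emph{$\ell^q$-margin} is
\[
\M_q:=\min_{\sigma\in Q}d_q(A\sigma,E).
\]
\end{definition}

Write $E_t:=\{x:d_q(x,E)\le t\}$. Then $\M_q\le t$ exactly when $AQ$ meets $E_t$, so the fluctuations of the margin measure the window in which the problem turns from infeasible to feasible. The main theorem of \cite{Alt} states that if $Q$ lies in the Euclidean unit ball, $E$ is invariant under all permutations of the coordinates, and $q\in[2,\infty]$, then
\begin{equation}\label{eq:old}
\Var(\M_q)\le\frac{C}{1+(\frac12-\frac1q)\log M}.
\end{equation}
That paper predicts a polynomially small variance in many applications, and its first open problem asks for such a bound. We prove one for arbitrary subsets of the sphere. The symmetry of $E$ turns out to be unnecessary. What matters is that many coordinates are constrained, and that no coordinate is forced to be large.

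\subsection{Main Results}
Throughout, $K\ge2$ is a parameter.

\begin{definition}
The set $Q$ is a \emph{$K$-shell set} if $1/K\le|\sigma|\le1$ for all $\sigma\in Q$. The set $E$ is \emph{$K$-tame} if for every $x\in E$ and $i\in[M]$, some point of $E$ agrees with $x$ outside coordinate $i$ and has its $i$th coordinate in $[-K,K]$.
\end{definition}

Every subset of $[-K,K]^M$ is $K$-tame. So is every product of sets that meet $[-K,K]$, and every $\ell^p$ ball centered at the origin.

\begin{theorem}[Main result: polynomial concentration of the margin]\label{thm:main}
Let $Q$ be a $K$-shell set and let $E$ be $K$-tame.
\begin{enumerate}
\item[(a)] Suppose that for each $i$, the set $\{x_i:x\in E\}$ omits some interval of length $1/K$ in $[-K,K]$. Then for $2\le q<\infty$,
\[
\Var(\M_q)\le C(K,q)\,M^{\frac2q-1}.
\]
\item[(b)] Suppose that $E\subset[-K,\infty)^M$ and that $\M_\infty$ has a median at most $\mu$. Then
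\[
\Var(\M_\infty)\le \frac{C(K,\mu)}{M}.
\]
If $Q\subset S^{N-1}$, one can take $C(K,\mu)=C(K)\,e^{(\mu+K+3)^2/2}$.
\end{enumerate}
\end{theorem}

Both parts apply to every $E\subset[-K+1,K-1]^M$, and no constant depends on $N$. On the sphere, (b) gives the bound $M^{\tau^2-1+o(1)}$ when $\mu=\tau\sqrt{2\log M}$. This is polynomial for all $\tau<1$, and $\tau=1$ is what a single vector $\sigma$ achieves with no optimization. Section~\ref{sec:examples} shows that the orders $M^{2/q-1}$ and $1/M$ and the exponent $\tau^2-1$ are optimal. It also shows that neither tameness nor the lower bound on $|\sigma|$ can be dropped, even for permutation-symmetric $E$.

Theorem~\ref{thm:main} comes from a threshold theorem for hitting probabilities. Write $F^\delta:=F+[-\delta,\delta]^M$, and let $\zeta$ be a standard normal variable.

\begin{definition}
A set $F\subset\R^M$ has \emph{$K$-deficit} $D>0$, relative to $Q$, if there are Borel sets $I_1,\dots,I_M\subset\R$ with
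\[
\sum_{i}\inf_{\sigma\in Q}\Pp(|\sigma|\zeta\in I_i)\ge D
\quad\text{and}\quad
\#\Big\{i:\dist(x_i,I_i)\le\frac1K\Big\}\le\Big(1-\frac1K\Big)D\ \text{ for all }x\in F.
\]
\end{definition}

Thus a fixed $A\sigma$ has on average at least $D$ coordinates in the sets $I_i$, while the points of $F$ have noticeably fewer. Necessarily $D\le M$, and we put
\[
J:=\log(eM/D)\ge1.
\]

\begin{theorem}[Sharp threshold]\label{thm:threshold}
Let $Q$ be a $K$-shell set, and let $F$ be closed and $K$-tame with $K$-deficit $D$. There are $C,c>0$ depending only on $K$ such that for $0<\delta\le1$,
\[
\min\big\{\Pp(AQ\cap F\ne\emptyset),\ \Pp(AQ\cap F^\delta=\emptyset)\big\}\le C\exp\big(-cD\delta^2/J^2\big).
\]
\end{theorem}

\begin{corollary}[Subgaussian tails]\label{cor:tails}
Let $Q$ be a $K$-shell set, let $E$ be $K$-tame, and let $q\in[2,\infty]$. Let $\mu$ be a median of $\M_q$, and suppose that $E_\mu$ has $K$-deficit $D$. Then, with constants depending only on $K$,
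\[
\Pp\big(|\M_q-\mu|>\delta M^{1/q}\big)\le Ce^{-cD\delta^2/J^2}\quad(0<\delta\le1),
\qquad
\Var(\M_q)\le \frac{CM^{2/q}J^2}{D}.
\]
\end{corollary}

The next result needs no forbidden interval. Call $E$ \emph{$K$-clippable} if, for every $K'\ge K$, projecting one coordinate of a point of $E$ onto $[-K',K']$ gives a point of $E$.

\begin{theorem}[Non-Gaussian targets]\label{thm:levy}
Let $Q\subset S^{N-1}$, let $E$ be $K$-clippable, let $q\in[2,\infty]$, and let $\mu$ be a median of $\M_q$. Suppose that for each $x\in E_\mu$, the empirical law of $x_1,\dots,x_M$ is at L\'evy distance more than $\varepsilon\in(0,1)$ from the standard normal law. Then $\Var(\M_q)\le C(K,\varepsilon)M^{2/q-1}$.
\end{theorem}

For permutation-symmetric $E$, this hypothesis says that optimizing over $Q$ has a macroscopic effect. If it fails for small $\varepsilon$, then by sorting coordinates, a single fixed $A\sigma$ is typically close to a point of $E_\mu$ in nearly all coordinates.

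Finally, we determine what can be said under the hypotheses of \eqref{eq:old} and no others.

\begin{theorem}[The worst case under symmetry]\label{thm:sym}
Let $Q$ lie in the Euclidean unit ball. Let $E$ be invariant under a group of coordinate permutations whose orbits all have at least $m\ge2$ elements. For $q\in[2,\infty]$,
\[
\Var(\M_q)\le m^{\frac2q-1}+\frac2{\log m}.
\]
For the full symmetric group, this is attained up to a universal constant for every $M$ and $q$.
\end{theorem}

This implies \eqref{eq:old} and improves it as $q$ approaches $2$. It also removes the dependence on the number of blocks from the block-symmetric theorem of \cite{Alt}.

The proof of Theorem~\ref{thm:threshold} tracks the \emph{squared Gaussian width of the solution set}. Suppose that $D\asymp M$. We show that relaxing a feasible problem by $\delta$ raises this quantity to order $\delta M$. We also show that a single constraint lowers it by about a constant, so that it fluctuates on the scale $\sqrt M$. The first effect dominates once $\delta\gg M^{-1/2}$.

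\subsection{Future Directions}
\begin{itemize}
\item[Q1.] Can the factor $J^2$ be removed from Theorem~\ref{thm:threshold}? It is a constant when $D\asymp M$. We do not know whether it is needed when $D\ll M$.
\item[Q2.] For which $Q$ do the same rates hold with Rademacher entries? Our proof relies on rotation invariance.
\end{itemize}

\subsection{Notation}
The Euclidean norm is $|\cdot|$ and the standard Gaussian measure is $\gamma$. The rows of $A$ are $a_1,\dots,a_M$, and $\nabla_i$ is the gradient in $a_i$. The letters $a,g,h$ denote independent standard Gaussian vectors in $\R^N$, independent of $A$. For a finite set $S\subset\R^N$, put
\[
Y_S(h):=\max_{\sigma\in S}\ip h\sigma,\qquad w(S):=\E Y_S,\qquad \Phi(S):=\E\,(Y_S)_+^2,
\]
with $Y_\emptyset=-\infty$ and $\Phi(\emptyset)=0$. For non-empty $S$ we have $\Phi(S)\ge w(S)^2$. Ties between maximizers are broken by a fixed order. Unless stated otherwise, $C$ and $c$ are positive constants that depend only on $K$ and may change from line to line.

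\section{Applications and Previous Works}

\subsection{Random Integer Programming}
Let $Q$ be a $K$-shell set of rescaled lattice points. The system $(A\sigma)_i\le b_i$ with $|b_i|\le K-1$ is covered by Theorem~\ref{thm:main}, after replacing $A$ by $-A$. So is the closest vector problem with a target in $[-K+1,K-1]^M$. The $b_i$, and the coordinates of the target, may all be different. In that case the results of \cite{Alt} give no decay.

\subsection{Combinatorial Discrepancy}
Take $E=\{0\}$ and $Q=N^{-1/2}\{-1,1\}^N$, so that $\M_q$ is the normalized $\ell^q$ discrepancy. For $q=\infty$ and $M\asymp N$, Perkins and Xu \cite{PX} and Abbe, Li and Sly \cite{ALS} proved a sharp threshold. Altschuler \cite{Alt2} and Sah and Sawhney \cite{SS} then found a window of order $1/N$. For that model their results, which rest on moment computations, are stronger than ours.

For $2\le q<\infty$ and $M=N$, it is shown in \cite{Alt} that $\E\M_q\ge cN^{1/q}$. Theorem~\ref{thm:main}(a) therefore gives
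\[
\frac{\E\M_q}{\sqrt{\Var(\M_q)}}\ge c(q)\sqrt N.
\]
For $q>2$ the bound in \cite{Alt} has order $N^{1/q}\sqrt{\log N}$.

\subsection{Perceptron Models}
Sharp thresholds in the number of constraints were proved for the Ising perceptron by Xu \cite{Xu}, and for more general activations by Nakajima and Sun \cite{NS}. For the margin over a general feasible set, the best earlier bound we know of is \eqref{eq:old}.

\begin{corollary}[Optimal stability of a perceptron]
Let $Q\subset S^{N-1}$ and $\kappa:=\max_{\sigma\in Q}\min_i\ip{a_i}\sigma$. If $N\le KM$ and $\kappa$ has a median at least $-K$, then $\Var(\kappa)\le C/M$.
\end{corollary}

\begin{proof}
For $E=[2K,\infty)^M$ we have $\kappa=2K-\M_\infty+(\kappa-2K)_+$. Theorem~\ref{thm:main}(b) gives $\Var(\M_\infty)\le C/M$. Also $\kappa\le\|A\|_{\rm op}/\sqrt M$, where $\|A\|_{\rm op}$ has variance at most $1$ and mean at most $\sqrt M+\sqrt N\le2K\sqrt M$. Hence $\E(\kappa-2K)_+^2\le1/M$.
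\end{proof}

When $M\asymp N$, the $\ell^\infty$ discrepancy is bounded with high probability \cite{PX,Alt2}, so the median condition holds whenever $Q$ contains the discrete cube. Thus $\Var(\kappa)=O(1/N)$ for the binary and spherical perceptrons at every density, including the non-convex regime $\kappa<0$. Theorem~\ref{thm:main}(a) also covers $E=E_0^M$ for every fixed closed set $E_0$ other than $\emptyset$ and $\R$.

\subsection{Related Methods}
Showing that one new constraint cannot destroy a large solution set is a strategy of Talagrand \cite{Tal}, developed in \cite{Xu,BNSX,NS}. Those works measure a subset of the cube by its cardinality. Proposition~\ref{prop:steer} is a counterpart for Gaussian width. Our use of the last surviving solutions was suggested by Aldous's work on cover times \cite{Ald}. Comparing two kinds of pivotality, as in Section~\ref{sec:grow}, is in the spirit of Aizenman and Grimmett \cite{AG}.

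Near-maximizers of a Gaussian process were studied by rotation in \cite{Cha,DEZ}, and Ota \cite{Ota} has sharp unweighted bounds of the type in Lemma~\ref{lem:thin}. The paper \cite{DEZ} also uses an injective piecewise linear map, as we do in Lemma~\ref{lem:miss}. Our tensorization step follows Maurey's property $(\tau)$ \cite{Mau}. Theorem~\ref{thm:sym} refines the semigroup proof of Talagrand's $L^1$--$L^2$ inequality \cite{CL}; see also \cite{PV} for permutation-invariant functions.

\section{Preliminaries}

We use the following standard facts \cite{BLM,Cha,Pis}. Let $f$ be $1$-Lipschitz on Gaussian space. Then $\Var f\le1$ and $\E e^{\lambda(f-\E f)}\le e^{\lambda^2/2}$. Each of $f-\E f$, $\E f-f$ and $|f-\operatorname{med}f|$ exceeds $t$ with probability at most $e^{-t^2/2}$. The Maurey--Pisier rotation argument gives
\begin{equation}\label{eq:MP}
\E\exp\big(\lambda[f(h\cos\alpha+g\sin\alpha)-f(h)]\big)\le e^{\lambda^2\alpha^2/2}\qquad(\lambda\in\R).
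\end{equation}
The Ornstein--Uhlenbeck semigroup is $P_\tau f(h)=\E_gf(e^{-\tau}h+\sqrt{1-e^{-2\tau}}g)$. For bounded Lipschitz $p$, integration by parts gives
\begin{equation}\label{eq:OU}
\E[p\,(P_\tau f-f)]=-\int_0^\tau\E\ip{\nabla p}{\nabla P_sf}\,ds\le\tau\,\E|\nabla p|.
\end{equation}

\begin{lemma}[Hardy inequality]\label{lem:hardy}
If $u\ge0$ is Lipschitz on $\R^N$ and vanishes on a hyperplane at distance at most $K^2$ from the origin, then $\E u\le C\,\E|\nabla u|$.
\end{lemma}

\begin{proof}
By Fubini's theorem we may assume that $N=1$ and $u(z)=0$ with $|z|\le K^2$. Then
\[
\E u\le\int_z^\infty|u'(y)|\,\Pp(\zeta>y)\,dy+\int_{-\infty}^z|u'(y)|\,\Pp(\zeta<y)\,dy.
\]
On these ranges, both tails are at most $C$ times the normal density at $y$.
\end{proof}

In the rest of this section, $S$ is a finite non-empty subset of the unit ball and $Y=Y_S$. The next two lemmas say that the points whose value of $\ip h\sigma^2$ is within $j$ of the maximum form a set of width about $\sqrt j$.

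\begin{lemma}[Near-maximizers are thin]\label{lem:thin}
Let $b\ge2$, $1\le L\le b^2$ and $0<\eta\le1$. Put $\psi(y):=\exp(L\min(y,b)/b)$ and $B:=\{\sigma\in S:\ip h\sigma\ge Y-\eta/b\}$. Then
\[
\E\big[\psi(Y)\one\{Y\le b\}\,w(B)\big]\le5\sqrt\eta\;\E\psi(Y).
\]
\end{lemma}

\begin{proof}
Let $\sin\alpha=\sqrt\eta/b\le1/2$ and $\cos\alpha=e^{-\tau}$. Both $\tau$ and $1-\cos\alpha$ are at most $\eta/b^2$. Restricting the maximum to $B$ gives $P_\tau Y\ge(Y-\eta/b)\cos\alpha+w(B)\sin\alpha$. So on $\{Y\le2b\}$,
\[
w(B)\sin\alpha\le P_\tau Y-Y+3\eta/b.
\]
Let $\chi$ equal $1$ on $(-\infty,b]$, vanish on $[2b,\infty)$, and be affine in between. Put $p=\psi(Y)\chi(Y)$, so that $|\nabla p|\le(L+1)\psi(Y)/b\le2b\,\psi(Y)$. Multiplying the last display by $p$ and using \eqref{eq:OU} gives $\E[p\,w(B)]\sin\alpha\le(5\eta/b)\,\E\psi(Y)$.
\end{proof}

We will use the following rotation twice. Given $\alpha$, the vectors $k=h\cos\alpha+g\sin\alpha$ and $k'=g\cos\alpha-h\sin\alpha$ are independent standard Gaussians. Let $\sigma_k$ maximize $\ip k\cdot$ on $S$ and put $\nu=\ip{k'}{\sigma_k}$. Given $k$, the variable $\nu$ is centered normal with variance at most $1$, and
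\begin{equation}\label{eq:rot}
\ip g{\sigma_k}=Y(k)\sin\alpha+\nu\cos\alpha,\qquad \ip h{\sigma_k}=Y(k)\cos\alpha-\nu\sin\alpha.
\end{equation}

\begin{lemma}[Near-maximizers are wide]\label{lem:wide}
Let $V=Y(h)_+^2$ and $B_j:=\{\sigma\in S:\ip h\sigma_+^2\ge V-j\}$. For all $j>0$,
\[
\Pp\big(V>j,\ w(B_j)<\sqrt j/64\big)\le Ce^{-cj}.
\]
\end{lemma}

\begin{proof}
We may assume that $j$ is large. Let $w=w(S)$. If $j>4w^2$, then $\Pp(V>j)\le e^{-j/8}$. Otherwise put $v=\sqrt j/8\le w/4$ and $\sin\alpha=v/w$. By Gaussian concentration and \eqref{eq:MP}, outside an event of probability $Ce^{-cv^2}$ we have
\[
|\nu|\le v/4,\qquad Y(h),Y(k)\in[w/2,2w],\qquad Y(k)\ge Y(h)-v^2/w.
\]
Then \eqref{eq:rot} gives $\ip g{\sigma_k}\ge v/4$ and $\ip h{\sigma_k}\ge Y(h)-4v^2/w>0$. The second inequality implies $\ip h{\sigma_k}^2\ge V-16v^2$, so $\sigma_k\in B_j$. Therefore $\Pp(Y_{B_j}(g)<v/4)\le Ce^{-cv^2}$. On the other hand, for every $h$ with $w(B_j)<v/8$, this event has conditional probability at least $1/2$. The lemma follows.
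\end{proof}

We next show that a wide set, convex or not, contains a point on which a new Gaussian row takes almost exactly a prescribed value.

\begin{lemma}[Slicing]\label{lem:slice}
Let $w=w(S)>0$ and $|u|\le w$. There is a function $\xi(g)\ge0$ with $\E e^{\xi^2/C}\le2$, for a universal $C$, such that for every $g$ the set $S'=\{\sigma\in S:|\ip g\sigma-u|\le\xi\}$ is non-empty and
\[
w(S')\ge w-3-\frac{u^2+|u|\xi}{w}.
\]
\end{lemma}

\begin{proof}
Take $\alpha\in[-\pi/2,\pi/2]$ with $\sin\alpha=u/w$. The function $\bar Y(g)=\E_hY(k)$ is $|\sin\alpha|$-Lipschitz with mean $w$. Put
\[
\xi_1=\frac{|\bar Y-w|}{|\sin\alpha|},\qquad\xi_2=\E_h|\nu|,\qquad\xi=2+\xi_1+4\xi_2,
\]
with $\xi_1=0$ if $u=0$. The moment bound follows from Gaussian concentration for $\xi_1$ and Jensen's inequality for $\xi_2$.

Fix $g$. By the inequalities of Chebyshev and Markov, with probability at least $1/2$ over $h$ we have $|Y(k)-\bar Y|\le2$ and $|\nu|\le4\xi_2$. In that case \eqref{eq:rot} gives $\sigma_k\in S'$ and
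\[
\ip h{\sigma_k}\ge w\cos\alpha-2-\xi|\sin\alpha|\ge w-2-\frac{u^2+|u|\xi}{w}.
\]
So $Y_{S'}$ has a median at least this large. Its variance is at most $1$, so its mean is within $1$ of any median.
\end{proof}

\begin{proposition}[Steering]\label{prop:steer}
Let $z_\sigma\in[-K,K]$ be given for each $\sigma\in S$. If $w=w(S)\ge C$, then
\[
\Pp\Big(\min_{\sigma\in S}|\ip a\sigma-z_\sigma|>e^{-cw}\Big)\le e^{-cw^2}.
\]
\end{proposition}

\begin{proof}
Let $n=\lfloor w/500\rfloor$. Write $a=\sum_{l\le n}s_lg_l$ with independent standard Gaussian vectors $g_l$, where $s_{l+1}=s_l/2$ and $\sum_{l\le n}s_l^2=1$. Then $1/2\le s_1\le1$. The rescaled residuals
\[
r_l(\sigma):=\frac1{s_l}\Big(z_\sigma-\sum_{i<l}s_i\ip{g_i}\sigma\Big)
\]
satisfy $r_{l+1}=2(r_l-\ip{g_l}\cdot)$. We construct sets $S_l$ and numbers $R_l$, determined by $g_1,\dots,g_{l-1}$, with $|r_l|\le R_l$ on $S_l$. Start from $S_1=S$ and $R_1=2K$.

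Suppose that $R_l\le w/4$ and $w(S_l)\ge w/2$. Cut $[-R_l,R_l]$ into four equal intervals, and partition $S_l$ according to the value of $r_l$. By Gaussian concentration, one part has width at least $w(S_l)-\sqrt{2\log4}\ge w(S_l)-2\ge w/4$. Apply Lemma~\ref{lem:slice} to this part, with $g=g_l$ and $u$ the center of its interval. We obtain $\xi_l$ and a non-empty set $S_{l+1}$ for which we can take
\[
R_{l+1}=\frac{R_l}2+2\xi_l,\qquad w(S_{l+1})\ge w(S_l)-5-\frac{4(R_l^2+R_l\xi_l)}w.
\]
If the supposition fails at some step, stop and set the remaining $\xi_l$ to zero.

Since $\E[e^{\xi_l^2/C}\mid g_1,\dots,g_{l-1}]\le2$, the event $\sum\xi_l^2\le w^2/500$ fails with probability at most $2^ne^{-w^2/(500C)}\le e^{-cw^2}$. Assume that it holds. From $R_{l+1}^2\le R_l^2/2+8\xi_l^2$ we get
\[
\sum R_l^2\le8K^2+16\sum\xi_l^2\le w^2/16.
\]
The total loss of width is at most $5n+(48K^2+98\sum\xi_l^2)/w\le w/2$. So the construction never stops. Every $\sigma\in S_{n+1}$ then has $|z_\sigma-\ip a\sigma|\le s_{n+1}R_{n+1}\le2^{-n}w$.
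\end{proof}

\section{Concentration of the margin}

In Sections~\ref{sec:cost} and~\ref{sec:grow}, $Q$ is a finite $K$-shell set and $F$ is closed and $K$-tame. We write
\[
S(F):=\{\sigma\in Q:A\sigma\in F\}.
\]
Adding to $F$ a centered box or a centered $\ell^q$ ball preserves closedness. It also preserves tameness, since the $i$th coordinate of the added vector can be set to zero.

\subsection{Wide solution sets force feasibility}\label{sec:cost}
We first study a single row. Let $S\subset Q$. For each $\sigma\in S$, let $T_\sigma\subset\R$ be a closed set containing a point $z_\sigma\in[-K,K]$. For $t\ge0$ and non-empty $B\subset S$, put
\[
S_t(a):=\{\sigma\in S:\dist(\ip a\sigma,T_\sigma)\le t\},\qquad\rho_t(B):=\Pp(S_t(a)\cap B=\emptyset).
\]
Each hyperplane $H_\sigma=\{a:\ip a\sigma=z_\sigma\}$ lies within $K^2$ of the origin.

\begin{lemma}\label{lem:miss}
Let $0<\delta\le1$.
\begin{enumerate}
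\item[(i)] We have $\rho_\delta(B)\le e^{-c_0\delta}\rho_0(B)$, where $c_0>0$ depends only on $K$.
\item[(ii)] If $w(B)\ge w\ge C$, then $\rho_\delta(B)\le e^{-\delta w^2}\rho_0(B)+C\delta e^{-cw^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $u(a)=\min_{\sigma\in B}\dist(\ip a\sigma,T_\sigma)$ is $1$-Lipschitz and vanishes on $H_\sigma$ for $\sigma\in B$. Also $\rho_t=\Pp(u>t)$. For $0\le t<t'$, Lemma~\ref{lem:hardy} applied to $\min\{(u-t)_+,t'-t\}$ gives $(t'-t)\rho_{t'}\le C(\rho_t-\rho_{t'})$. Iterate this over a fine partition of $[0,\delta]$.

(ii) Let $d(a)$ be the Euclidean distance from $a$ to $\bigcup_{\sigma\in B}H_\sigma$, and let $r=1/(4w^2)$. Proposition~\ref{prop:steer} and the bound $|\sigma|\ge1/K$ give $\gamma(d>r)\le e^{-cw^2}$. Let $U=\{u>\delta\}$, and note that $d\ge u>\delta$ on $U$. If $\delta\ge r$, then $\rho_\delta\le e^{-cw^2}\le4w^2\delta e^{-cw^2}$, which suffices.

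Suppose that $\delta<r$. Define a map $\Psi$ on $U$ as follows. Points with $d>r$ are fixed. A point with $d\le r$ is moved a distance $\delta(1-d/r)$ toward its nearest point in $\bigcup_{\sigma\in B}H_\sigma$, which is almost surely unique. No point moves by more than $\delta$, so $\Psi(U)\subset\{u>0\}$. A moved point keeps its unique nearest point, and its new distance $d-\delta+\delta d/r$ lies in $(0,r]$ and is strictly increasing in $d$. So $\Psi$ is injective off a null set.

On $U\cap\{d\le r\}$, the map $\Psi$ is piecewise affine with Jacobian $1+\delta/r\ge e^{2\delta w^2}$. It changes only the coordinate normal to the nearest hyperplane, and that coordinate stays in $[-K^2-1,K^2+1]$. The Gaussian density is therefore multiplied by at least $e^{-\delta(K^2+1)}\ge e^{-\delta w^2}$. Hence
\[
\rho_0\ge e^{\delta w^2}\gamma(U\cap\{d\le r\})+\gamma(U\cap\{d>r\}).
\]
This gives $\rho_\delta\le e^{-\delta w^2}\rho_0+(1-e^{-\delta w^2})\gamma(d>r)$, and (ii) follows.
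\end{proof}

\begin{lemma}[The cost of one row]\label{lem:row}
There is $c_1=c_1(K)>0$ such that for $0<\delta\le1$, $J\ge1$ and $0<\theta\le c_1\delta/J$,
\[
\E e^{\theta\Phi(S_0(a))}\cdot\E e^{-\theta\Phi(S_\delta(a))}\le\exp(\theta^2e^{-J}).
\]
\end{lemma}

\begin{proof}
We may assume that $S\neq\emptyset$. Take $V$ and $B_j$ from Lemma~\ref{lem:wide}, and put $\Delta_t=V-(Y_{S_t(a)}(h))_+^2\in[0,V]$. Then $\Phi(S)-\Phi(S_t(a))=\E_h\Delta_t$. For $j<V$, we have $\Delta_t>j$ exactly when $S_t(a)$ misses $B_j$. By Jensen's inequality in $h$ and the bound $\log x\le x-1$, the logarithm of the product in the lemma is at most
\begin{equation}\label{eq:layer}
\E\big[e^{\theta\Delta_\delta}+e^{-\theta\Delta_0}-2\big]
=\theta\,\E_h\int_0^V\Big(e^{\theta j}\rho_\delta(B_j)-e^{-\theta j}\rho_0(B_j)\Big)\,dj.
\end{equation}
Let $j_0=c_0\delta/(2\theta)\ge c_0J/(2c_1)$, which is large when $c_1$ is small. There are three cases.
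\begin{itemize}
\item If $j\le j_0$, the integrand is non-positive by Lemma~\ref{lem:miss}(i).
\item If $j>j_0$ and $w(B_j)\ge\sqrt j/64$, apply Lemma~\ref{lem:miss}(ii) with $w=\sqrt j/64$. Since $2\theta\le\delta/64^2$ for small $c_1$, the integrand is at most $C\delta e^{\theta j-cj}$.
\item Otherwise, $\rho_\delta\le\rho_0$ bounds the integrand by $2\theta je^{\theta j}\le\delta je^{\theta j}$. By Lemma~\ref{lem:wide}, this case occurs with $j<V$ with probability at most $Ce^{-cj}$.
\end{itemize}
Thus, for small $c_1$, the quantity \eqref{eq:layer} is at most $C\theta\delta e^{-cj_0}\le C\theta^2j_0e^{-cj_0}\le\theta^2e^{-J}$.
\end{proof}

\begin{proposition}\label{prop:A}
Let $0<D\le M$, $J=\log(eM/D)$, $0<\delta\le1$ and $0<\theta\le c_1\delta/J$. Then
\[
\E e^{\theta\Phi(S(F))}\cdot\Pp\big(S(F^\delta)=\emptyset\big)\le e^{\theta^2D}.
\]
\end{proposition}

\begin{proof}
For $0\le i\le M$, let $F_i=F+[-\delta,\delta]^i\times\{0\}^{M-i}$ and $G_i=\exp(\theta\Phi(S(F_i)))$. Let $\E_i$ denote expectation in $a_i$, and let $\mathbb H_iG=(\E_iG^{-1})^{-1}$ be the harmonic mean.

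Fix all rows except $a_i$. Let $T_\sigma$ be the set of $y\in\R$ such that $A\sigma$, with its $i$th coordinate replaced by $y$, lies in $F_{i-1}$. Let $S=\{\sigma\in Q:T_\sigma\ne\emptyset\}$. By tameness, $T_\sigma$ meets $[-K,K]$ for each $\sigma\in S$. Moreover $S(F_{i-1})=S_0(a_i)$ and $S(F_i)=S_\delta(a_i)$. So Lemma~\ref{lem:row} gives
\[
\E_iG_{i-1}\le e^{\theta^2D/M}\,\mathbb H_iG_i.
\]
The harmonic mean is concave and monotone. Hence the numbers $Z_i=\mathbb H_1\cdots\mathbb H_i\E_{i+1}\cdots\E_MG_i$ satisfy
\[
Z_{i-1}\le e^{\theta^2D/M}\,\mathbb H_1\cdots\mathbb H_{i-1}\E_{i+1}\cdots\E_M\mathbb H_iG_i\le e^{\theta^2D/M}Z_i.
\]
Finally, $Z_0=\E G_0$ and $Z_M^{-1}=\E G_M^{-1}\ge\Pp(S(F^\delta)=\emptyset)$.
\end{proof}

\subsection{Relaxation makes the solution set wide}\label{sec:grow}
Let $d^i(x,F)=\inf_{z\in F}\max_{l\ne i}|x_l-z_l|$. By tameness, this infimum is attained at some $z$ with $|z_i|\le K$. The next lemma bounds the density of the margin below by the expected number of pivotal rows.

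\begin{lemma}\label{lem:pivot}
For non-empty $Q'\subset Q$, let $f=\min_{\sigma\in Q'}d_\infty(A\sigma,F)$ and $f^i=\min_{\sigma\in Q'}d^i(A\sigma,F)$. For $t_1<t_2$,
\[
\sum_i\int_{t_1}^{t_2}\Pp(f^i\le t<f)\,dt\le C\,\Pp(t_1<f\le t_2).
\]
\end{lemma}

\begin{proof}
Let $\chi$ be the projection of $\R$ onto $[t_1,t_2]$. The $i$th summand equals $\E[\chi(f)-\chi(f^i)]$. Fix the rows other than $a_i$. They determine $f^i$ and a minimizing pair $(\sigma,z)$ with $|z_i|\le K$. We have $f\ge f^i$, with equality on the hyperplane $\ip{a_i}\sigma=z_i$. By Lemma~\ref{lem:hardy}, the summand is at most $C\,\E|\nabla_i\chi(f)|$.

Since $|f(A)-f(A')|\le\max_i|a_i-a_i'|$, we have $\sum_i|\nabla_i\chi(f)|\le\one\{t_1<f<t_2\}$ almost everywhere.
\end{proof}

\begin{proposition}\label{prop:B}
There is $c_2=c_2(K)>0$ with the following property. Suppose that $F$ has $K$-deficit $D$. Let $0<\delta\le1/(2K)$ and $b^2=c_2D\delta/J$, and assume that $b\ge2$ and $1\le L\le b^2$. If $\Pp(S(F)\neq\emptyset)\ge e^{-L}$, then
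\[
\pi:=\Pp\big(Y_{S(F^\delta)}(h)>b/2\big)\ge\frac{e^{-2L}}{8K}.
\]
\end{proposition}

\begin{proof}
Take $\psi$ from Lemma~\ref{lem:thin}, with $\psi(-\infty)=0$. For $t\in[0,\delta]$, let
\[
S^i=\{\sigma\in Q:d^i(A\sigma,F)\le t\},\qquad Y=Y_{S(F^t)}(h),\qquad Y^i=Y_{S^i}(h)\ge Y,
\]
and define
\[
m(t)=\E\psi(Y),\qquad e_i(t)=\E[\psi(Y^i)-\psi(Y)].
\]
Apply Lemma~\ref{lem:pivot} conditionally on $h$ to $Q'=\{\sigma\in Q:\ip h\sigma>y\}$, whenever this set is non-empty. For this set, $f\le t$ means $Y>y$, and $f^i\le t$ means $Y^i>y$. Integrating against $\psi'(y)\,dy$ gives
\begin{equation}\label{eq:russo}
m(t_2)-m(t_1)\ge c\int_{t_1}^{t_2}\sum_ie_i(t)\,dt.
\end{equation}

We now fix $t$ and bound $\sum_ie_i$ from below. The idea is that if row $i$ costs almost nothing, then the $i$th coordinate of the best solution is almost Gaussian. The deficit rules this out for many $i$.

Let $I_i$ be the sets in the definition of deficit. Choose $R=C\sqrt J\ge1$ with $\Pp(|\zeta|>R)\le D/(4KM)$. We can then pick numbers $p_i\ge0$ such that
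\[
p_i\le\inf_{\sigma\in Q}\Pp(|\sigma|\zeta\in I_i,\ |\zeta|\le R),\qquad\Big(1-\frac1{4K}\Big)D\le\sum_ip_i\le D.
\]
Let $\eta=c/J$ for a small constant $c$ chosen below. When $S^i\ne\emptyset$, let $\sigma^i$ attain $Y^i$, and put $B^i=\{\sigma\in S^i:\ip h\sigma\ge Y^i-\eta/b\}$. These objects do not depend on $a_i$. Define the event
\[
\mathcal G_i=\Big\{-\infty<Y^i\le b,\quad\ip{a_i}{\sigma^i}\in I_i,\quad\max_{\sigma\in B^i}|\ip{a_i}{\sigma-\sigma^i}|\le\frac1{2K}\Big\}.
\]

\emph{Lower bound on $\mathcal G_i$.} Condition on $h$ and the other rows, and write $a_i=\zeta\sigma^i/|\sigma^i|+a^\perp$ with $a^\perp$ orthogonal to $\sigma^i$. We have $\operatorname{diam}B^i\le\sqrt{2\pi}\,w(B^i)$, where here $\pi$ is the usual constant. Jensen's inequality gives $\E\max_{B^i}|\ip{a^\perp}{\sigma-\sigma^i}|\le2w(B^i)$. So, given any $\zeta\in[-R,R]$, the maximum in $\mathcal G_i$ has mean at most $5Rw(B^i)$. By Markov's inequality, on $\{-\infty<Y^i\le b\}$ the conditional probability of $\mathcal G_i$ is at least $p_i(1-10KRw(B^i))$.

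Choose the constant in $\eta$ so that $50KR\sqrt\eta\le1/(4K)$. Lemma~\ref{lem:thin}, applied to $S^i$, gives
\[
\E[\psi(Y^i)\one_{\mathcal G_i}]\ge p_i\Big[\Big(1-\frac1{4K}\Big)\E\psi(Y^i)-e^L\,\Pp(Y^i>b)\Big].
\]
If $Y^i>b$ and $Y\le b/2$, then $\psi(Y^i)-\psi(Y)\ge e^L/3$. So $e^L\Pp(Y^i>b)\le e^L\pi+3e_i$. Summing over $i$,
\begin{equation}\label{eq:lower}
\sum_i\E[\psi(Y^i)\one_{\mathcal G_i}]\ge\Big(1-\frac1{2K}\Big)Dm-De^L\pi-3\sum_ie_i.
\end{equation}

\emph{Upper bound on $\mathcal G_i$.} Let $\sigma^*$ attain $Y$ when $S(F^t)\ne\emptyset$. On $\mathcal G_i$ there are two possibilities. If $Y<Y^i-\eta/b$, then $\psi(Y^i)-\psi(Y)\ge\frac{L\eta}{2b^2}\psi(Y^i)$. Otherwise $\sigma^*\in B^i$, and so $\dist((A\sigma^*)_i,I_i)\le1/(2K)$. In both cases,
\[
\psi(Y^i)\one_{\mathcal G_i}\le\psi(Y)\,\one\Big\{\dist((A\sigma^*)_i,I_i)\le\frac1{2K}\Big\}+\frac{2b^2}{L\eta}\big(\psi(Y^i)-\psi(Y)\big).
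\]
Since $A\sigma^*\in F^t$ and $t\le1/(2K)$, at most $(1-1/K)D$ of the indicators on the right equal one. Hence
\begin{equation}\label{eq:upper}
\sum_i\E[\psi(Y^i)\one_{\mathcal G_i}]\le\Big(1-\frac1K\Big)Dm+\frac{2b^2}{L\eta}\sum_ie_i.
\end{equation}

\emph{Growth.} Put $u(t)=m(t)-2Ke^L\pi$. Comparing \eqref{eq:lower} with \eqref{eq:upper} gives $\sum_ie_i\ge\frac{L\eta D}{10Kb^2}u$. With \eqref{eq:russo}, this yields
\[
u(t_2)-u(t_1)\ge\frac{c'LD}{Jb^2}\int_{t_1}^{t_2}u(t)\,dt,
\]
where $c'>0$ does not depend on $c_2$.

Suppose that $\pi<e^{-2L}/(8K)$. We have $m(0)\ge\Pp(Y_{S(F)}\ge0)\ge e^{-L}/2$, so $u(0)\ge e^{-L}/4$. By Gronwall's inequality, $u(\delta)\ge\frac14\exp(-L+c'L/c_2)$. For $c_2=c'/4$, this contradicts $u\le m\le e^L$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
First let $Q$ be finite. After adjusting $c$, it suffices to prove the theorem with $F^{2\delta}$ in place of $F^\delta$ and with $\delta\le1/(2K)$. Put
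\[
b^2=\frac{c_2D\delta}J,\qquad\theta=\min\Big(c_1,\frac{c_2}{32}\Big)\frac\delta J,\qquad L=\frac{c_3D\delta^2}{J^2},
\]
where $c_3$ is small. We may assume that $L\ge1$ and $\Pp(S(F)\ne\emptyset)\ge e^{-L}$, as otherwise there is nothing to prove. The ratio $b^2/L\ge c_2/c_3$ is large, so Proposition~\ref{prop:B} applies.

If $w(S)<b/4$, then $\Pp(Y_S>b/2)\le e^{-b^2/32}\le e^{-2L}/(16K)$. Hence
\[
\Pp\big(\Phi(S(F^\delta))\ge b^2/16\big)\ge\frac{e^{-2L}}{16K}.
\]
Apply Proposition~\ref{prop:A} to $F^\delta$. Since $\theta D\le b^2/32$, we obtain
\[
\Pp\big(S(F^{2\delta})=\emptyset\big)\le16K\exp\Big(2L+\theta^2D-\frac{\theta b^2}{16}\Big)\le16K\exp\Big(2L-\frac{\theta b^2}{32}\Big)\le16Ke^{-L}
\]
for small $c_3$.

For compact $Q$, take increasing finite sets $Q_n$ whose union is dense in $Q$, and let $r=\min(\delta/2,1/(2K))$. The set $F^r$ is tame and has $2K$-deficit $D$. If $AQ$ meets $F$, then $AQ_n$ meets $F^r$ for all large $n$. If $AQ$ misses $F^\delta$, then $AQ_n$ misses $(F^r)^{\delta/2}$. Apply the finite case and let $n\to\infty$.
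\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tails}]
Let $X=M^{-1/q}\M_q$ and $\bar\mu=M^{-1/q}\mu$, and put $F(t)=E_{tM^{1/q}}$. Then $X\le t$ exactly when $AQ$ meets $F(t)$, and $F(t)^\delta\subset F(t+\delta)$. For $0\le t\le\bar\mu$, the set $F(t)$ is tame and has $K$-deficit $D$.

Theorem~\ref{thm:threshold} for $F(\bar\mu)$ bounds $\Pp(X>\bar\mu+\delta)$, because $\Pp(X\le\bar\mu)\ge1/2$. If $\delta\le\bar\mu$, the same theorem for $F(\bar\mu-\delta)$, with enlargement $\delta/2$, bounds $\Pp(X\le\bar\mu-\delta)$, because $\Pp(X>\bar\mu-\delta/2)\ge1/2$. This proves the tail bound.

The variable $X$ is a $1$-Lipschitz function of $A$. So for $\delta>1$,
\[
\Pp(|X-\bar\mu|>\delta)\le\min\big\{Ce^{-cD/J^2},e^{-\delta^2/2}\big\}\le Ce^{-cD/(2J^2)}e^{-\delta^2/4}.
\]
Integrating the two bounds gives $\E(X-\bar\mu)^2\le CJ^2/D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
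(b) Take $I_i=(-\infty,-\mu-K-2]$. These sets are at distance at least $2$ from every coordinate of every point of $E_\mu$. So $E_\mu$ has $K$-deficit $pM$, where $p=\inf_{\sigma\in Q}\Pp(|\sigma|\zeta\ge\mu+K+2)\ge c(K,\mu)$. Corollary~\ref{cor:tails} gives $\Var(\M_\infty)\le C\log^2(e/p)/(pM)$. On the sphere, the standard lower bound on the normal tail gives $\log^2(e/p)/p\le Ce^{(\mu+K+3)^2/2}$.

(a) Let $X=M^{-1/q}\M_q$, with median $\bar\mu$. Let $I_i$ be the middle third of the $i$th omitted interval. There is $p=p(K)>0$ with $\Pp(|\sigma|\zeta\in I_i)\ge p$ for all $i$ and all $\sigma\in Q$. If $\dist(x_i,I_i)\le1/(6K)$, then $|x_i-z_i|\ge1/(6K)$ for all $z\in E$. So a point of $E_{\bar\mu M^{1/q}}$ has at most $(6K\bar\mu)^qM$ such coordinates. If $\bar\mu\le p/(12K)$, this set has $6K$-deficit $pM$, and Corollary~\ref{cor:tails} completes the proof.

Suppose instead that $\bar\mu>p/(12K)$. Let $W=\M_q^q$, and let
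\[
W^i=\min_{\sigma\in Q,\,z\in E}\ \sum_{l\ne i}|(A\sigma)_l-z_l|^q.
\]
By tameness, the minimum is attained at a pair $(\sigma^i,z)$ with $|z_i|\le K$ that does not depend on $a_i$. Hence $0\le W-W^i\le(|\ip{a_i}{\sigma^i}|+K)^q$. The Efron--Stein inequality gives $\Var W\le\sum_i\E(W-W^i)^2\le C(K,q)M$, that is, $\Var(X^q)\le C(K,q)/M$. Since $\bar\mu^q$ is a median of $X^q$ and $|X-\bar\mu|\le\bar\mu^{1-q}|X^q-\bar\mu^q|$, we conclude that
\[
\E(X-\bar\mu)^2\le2\bar\mu^{2-2q}\Var(X^q)\le C(K,q)/M.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:levy}]
Let $F=E_t$ with $0\le t\le\mu$. This set is $K$-clippable. Indeed, let $x=z+v$ with $z\in E$ and $\|v\|_q\le t$, and suppose that $x_i>K'$. If $z_i\le K'$, lower $v_i$ to $K'-z_i$. Otherwise clip $z_i$ and set $v_i=0$. Negative coordinates are handled in the same way.

By hypothesis, for each $x\in F$ there is a closed half-line $H$ with $\#\{i:\dist(x_i,H)<\varepsilon\}\le(\gamma(H)-\varepsilon)M$. For a suitable $R=R(\varepsilon)$, we can shrink $H$ to a half-line with endpoint in $\varepsilon\mathbb Z\cap[-R,R]$ while losing measure at most $\varepsilon/2$. So $F$ is a union of at most $C(\varepsilon)$ closed sets
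\[
F_H=\big\{x\in F:\#\{i:\dist(x_i,H)<\varepsilon\}\le(\gamma(H)-\varepsilon/2)M\big\}.
\]
Let $K'=\max(K,R+2,2/\varepsilon)$. Clipping at $K'$ does not change the count, so $F_H$ is $K'$-tame. If it is non-empty, it has $K'$-deficit $\gamma(H)M\ge\varepsilon M/2$.

Apply Theorem~\ref{thm:threshold} to the piece that $AQ$ is most likely to meet. Its conclusion then holds for $F$ itself, with $D/J^2$ replaced by $M$ and with constants depending on $K$ and $\varepsilon$. Finish as in the proof of Corollary~\ref{cor:tails}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
Let $r\in[1,2]$ be the exponent conjugate to $q$, and let $u_i=|\nabla_i\M_q|$. Since $|\M_q(A)-\M_q(A')|\le\|(|a_i-a_i'|)_i\|_q$, we have $\sum_iu_i^r\le1$ almost everywhere. The numbers $\beta_i=\E u_i^r$ are constant on orbits and sum to at most $1$, so $\beta_i\le1/m$. For $p\in[1,2]$, put $p'=\max(p,r)$. As $u_i\le1$,
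\[
\sum_i\|u_i\|_{L^p}^2\le\sum_i\beta_i^{2/p'}\le m^{1-2/p'}\le m^{2/q-1}+m^{-(2-p)/2}.
\]
We use the identity $\Var f=2\int_0^\infty e^{-2t}\,\E|P_t\nabla f|^2dt$ and Nelson's inequality $\|P_tu\|_{L^2}\le\|u\|_{L^p}$ for $p=1+e^{-2t}$; see \cite{CL}. They give
\[
\Var(\M_q)\le\int_1^2\sum_i\|u_i\|_{L^p}^2\,dp\le m^{2/q-1}+\frac2{\log m}.
\]

For sharpness, let $Q$ be a single unit vector, so that $A\sigma=(\zeta_1,\dots,\zeta_M)$ is standard Gaussian. For $E=\{x:\sum x_i\le0\}$, the margin is $M^{1/q-1}(\sum\zeta_i)_+$, whose variance is a constant multiple of $M^{2/q-1}$. For $E=\{x:\max x_i\ge R\}$, the margin is $(R-\max\zeta_i)_+$. As $R\to\infty$, its variance tends to $\Var(\max\zeta_i)\ge c/\log M$.
\end{proof}

\subsection{Optimality of the rates and hypotheses}\label{sec:examples}
In all of the following examples, $E$ is permutation symmetric.

\emph{The rate in Theorem~\ref{thm:main}(a).} Let $Q$ be a single unit vector and $E=\{0\}$. Then $M^{-1/q}\M_q=(M^{-1}\sum|\zeta_i|^q)^{1/q}$. By the central limit theorem, $\Var(\M_q)\ge c(q)M^{2/q-1}$ for large $M$.

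\emph{The rates in Theorem~\ref{thm:main}(b).} Let $E=\{0\}$, and let $Q$ be the cap $\{(\sqrt{1-|v|^2},v):|v|\le R/\sqrt N\}$. As $N\to\infty$ with $M$ and $R$ fixed, $AQ$ converges in probability, in Hausdorff distance, to the ball of radius $R$ around the first column of $A$. So $\M_\infty$ converges in law to
\[
T=\min\{t\ge0:V(t)\le R^2\},\qquad V(t)=\sum_i(|\zeta_i|-t)_+^2.
\]
Let $t_0$ be either a constant at least $2$, or $\tau\sqrt{2\log M}$ with $0<\tau<1$. Put $R^2=\E V(t_0)$ and $p=\Pp(|\zeta|>t_0)$. For $|t-t_0|\le1/t_0$ we have $\Var V(t)\asymp Mp/t_0^4$ and $-\frac d{dt}\E V(t)\asymp Mp/t_0$. Since $Mp\to\infty$, Lyapunov's central limit theorem applies to $V(t)$.

Now $\Pp(T\le t)=\Pp(V(t)\le R^2)$. It follows that $T$ has median $t_0+o(1)$, and that each of the events $\pm(T-t_0)\ge(t_0^2Mp)^{-1/2}$ has probability bounded below. Thus $\Var(\M_\infty)\ge c/(t_0^2Mp)$ for large $N$. This has order $1/M$ for constant $t_0$, and equals $M^{\tau^2-1+o(1)}$ otherwise.

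\emph{Tameness is needed.} Let $Q=S^{N-1}$, and let $E$ consist of the $M$ standard basis vectors multiplied by $R=\sqrt N+\sqrt{\log M}+1$. Clearly $\M_q\ge(R-\max_i|a_i|)_+$. As $N\to\infty$, this becomes an equality up to $o(1)$ in probability. To see this, take $\sigma$ along the component of $a_i$ orthogonal to the other rows, adding a vector from the kernel of $A$ if a shorter image is needed.

The variables $|a_i|-\sqrt N$ converge to independent normals of variance $1/2$. So for large $M$ and $N\gg M$, the median margin is bounded while $\Var(\M_q)\ge c/\log M$. In particular, no assumption that $Q$ is large and well spread can give a polynomial rate by itself.

\emph{The lower bound on $|\sigma|$ is needed.} Choose $s$ with $\Pp(|\zeta|>s)=1/M$. Let $Q$ be a single vector of norm $1/s$, and let $E=[-1,1]^M$. The events $\M_q=0$ and $\M_q\ge s^{-2}$ both have probability bounded below, so $\Var(\M_q)\ge c/\log^2M$.

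\begin{thebibliography}{99}
\bibitem{ALS} E. Abbe, S. Li and A. Sly, Proof of the contiguity conjecture and lognormal limit for the symmetric perceptron, FOCS 2021.
\bibitem{AG} M. Aizenman and G. Grimmett, Strict monotonicity for critical points in percolation and ferromagnetic models, J. Stat. Phys. 63 (1991).
\bibitem{Ald} D. Aldous, Threshold limits for cover times, J. Theoret. Probab. 4 (1991).
\bibitem{Alt} D. J. Altschuler, Zero-one laws for random feasibility problems, arXiv:2309.13133.
\bibitem{Alt2} D. J. Altschuler, Critical window of the symmetric perceptron, Electron. J. Probab. 28 (2023), no. 123.
\bibitem{BNSX} E. Bolthausen, S. Nakajima, N. Sun and C. Xu, Gardner formula for Ising perceptron models at small densities, arXiv:2111.02855.
\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.
\bibitem{Cha} S. Chatterjee, \emph{Superconcentration and Related Topics}, Springer, 2014.
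\bibitem{CL} D. Cordero-Erausquin and M. Ledoux, Hypercontractive measures, Talagrand's inequality, and influences, arXiv:1105.4533.
\bibitem{DEZ} J. Ding, R. Eldan and A. Zhai, On multiple peaks and moderate deviations for supremum of Gaussian field, arXiv:1311.5592.
\bibitem{Mau} B. Maurey, Some deviation inequalities, Geom. Funct. Anal. 1 (1991).
\bibitem{NS} S. Nakajima and N. Sun, Sharp threshold sequence and universality for Ising perceptron models, SODA 2023.
\bibitem{Ota} H. Ota, Sharp bounds for near-maximizers of Gaussian processes, arXiv:2611.16233.
\bibitem{PV} G. Paouris and P. Valettas, Dichotomies, structure, and concentration in normed spaces, arXiv:1708.05149.
\bibitem{PX} W. Perkins and C. Xu, Frozen 1-RSB structure of the symmetric Ising perceptron, STOC 2021.
\bibitem{Pis} G. Pisier, Probabilistic methods in the geometry of Banach spaces, Lecture Notes in Math. 1206, Springer, 1986.
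\bibitem{SS} A. Sah and M. Sawhney, Distribution of the threshold for the symmetric perceptron, FOCS 2023.
\bibitem{Tal} M. Talagrand, \emph{Mean Field Models for Spin Glasses, Volume II}, Springer, 2011.
\bibitem{Xu} C. Xu, Sharp threshold for the Ising perceptron model, Ann. Probab. 49 (2021).
\end{thebibliography}

\end{document}
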